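\documentclass[twoside,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\core}{\mathrm{C}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}

\title{A Short Proof of the Limit Theorem \\ for the Coreness of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coreness of a node measures how well connected a subgraph passing through that node can be. Aamari, Arias-Castro and Berenfeld proved that, in a random geometric graph whose radius shrinks slowly enough, the normalized coreness converges almost surely and uniformly to a function called the continuum coreness. We give a short, self-contained proof under the same assumptions. One symmetric comparison, obtained by matching each point of a thickened set with a nearest point of the set, yields the existence of the limit, a formula for it, and both halves of the convergence. The only probabilistic estimate is an exponential bound for binomial variables.
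\end{abstract}

\section{Introduction} \label{sec:intro}

Among the ways of ranking the nodes of a network, the \emph{coreness} stands out for being built from degrees while depending on the entire graph. It goes back to the cores of \citet{seidman}: a node has coreness at least $\ell$ when it lies in a subgraph whose degrees are all at least $\ell$. \citet{lu} showed that it is also the limit of the iterates of the H-index of \citet{hirsch}.

\citet*{aab} determined its large-sample behavior in random geometric graphs. Their main result (Theorem~3.11 there) concerns $n$ points drawn from a uniformly continuous density $f$ on $\bbR^d$ and linked at distance $r$, where $r \to 0$ and $nr^d \gg \log n$. It states that the normalized coreness converges, almost surely and uniformly, to the \emph{continuum coreness} $\core_0(\cdot,f)$. This function is defined by a double limit, whose existence also requires proof.

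\subsection{Contribution}

We give a simpler proof of this theorem, including the existence of the limit. The original proof, which is the only one we know of, introduces an auxiliary family of corenesses $\core^\alpha$. It then establishes four one-sided estimates, comparing $\core^\alpha$ in each direction with the population coreness and with the sample coreness \citep[Lem 3.7, 3.12 and 3.13]{aab}. Along the way it uses a Vapnik--Chervonenkis inequality for relative deviations, regularity properties of the H-index transform, a volume estimate, and the Arzel\`a--Ascoli theorem twice.

Our starting point is that the sample coreness, the population coreness and their limit are the same max-min expression, evaluated on three notions of degree. The four estimates then give way to a single inequality (Lemma~\ref{lem:compare}), for the following reason. Let $T$ be a thickening of a closed set $S$, let $y \in T$, and let $z \in S$ be nearest to $y$. The open ball centered at $y$ with $z$ on its boundary avoids $S$, while the one centered at $z$ with $y$ on its boundary lies in $T$. Thus, if $y$ is well away from $S$, then $S$ fills at most about half of a small ball around $z$, and $T$ fills at least about half of a small ball around $y$. These two small balls need not have the same radius, nor be weighed by the same measure. The resulting bound is uniform in space from the outset, and none of the tools listed above is needed.

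The ideas of thickening a core and of counting half-balls at its boundary are due to \citet{aab}, as is the form of the limit. What we add is the symmetric comparison and the reduction of the whole theorem to it. Testing a monotone rule on interior and exterior balls is in the spirit of the approach of \citet{barles} to front propagation. A related threshold of one half appears in bootstrap percolation on random geometric graphs \citep{falgas}.

\subsection{Setting} \label{sec:setting}

Let $X_1, X_2, \dots$ be independent with common law $P$, which has a uniformly continuous density $f$ on $\bbR^d$. Put $\cX_n = \{X_1,\dots,X_n\}$ and $P_n = \frac1n \sum_{i \le n} \delta_{X_i}$. The graph $\cG_r(x,\cX_n)$ has vertex set $\{x\} \cup \cX_n$, two distinct vertices being adjacent when their Euclidean distance is at most $r$. We call a sequence of positive radii $r = r_n$ \emph{admissible} if $r \to 0$ and $nr^d/\log n \to \infty$.

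Being uniformly continuous and integrable, $f$ is bounded. We set
\[
M := \max(1, \|f\|_\infty), \qquad \omega_f(u) := \sup\{|f(y)-f(z)| : \|y-z\| \le u\}.
\]
We write $\ball(y,r)$ for a closed ball, $|A|$ for Lebesgue measure, $\omega := |\ball(0,1)|$ and $N := n\omega r^d$. The set $S^\alpha$ consists of the points at distance at most $\alpha$ from $S$. For a Borel probability measure $\mu$, the normalized degree of a point $y$ towards a Borel set $S$ is
\begin{equation} \label{eq:degree}
D_{\mu,r}(y,S) := \frac{\mu(S \cap \ball(y,r))}{\omega r^d}.
\end{equation}
More generally, a \emph{degree rule} is any non-negative function $D(y,S)$ defined for closed $S \subset \bbR^d$ and $y \in S$. Its coreness is
\begin{equation} \label{eq:maxmin}
\core[D](x) := \sup_{\substack{S \text{ closed} \\ x \in S}} \ \inf_{y \in S} D(y,S).
\end{equation}

\subsection{Outline}

Section~\ref{sec:stochastic} contains all the probability. In Section~\ref{sec:h-index} we check that iterating the H-index produces \eqref{eq:maxmin}. Section~\ref{sec:core} states and proves the theorem, following the plan of Figure~\ref{fig:plan}.

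\begin{figure}[h!]
\centering
\begin{tikzcd}[column sep=6em, row sep=2.5em]
\frac1N \core_r(\cdot,\cX_n) \arrow[d, equal] & & \core_r(\cdot,f) \arrow[d, equal] \\
{\core[D_{P_n,r}]} \arrow[r, "{n \to \infty,\ r \to 0}"] & {\core[D_0]} & {\core[D_{P,r}]} \arrow[l, "{r \to 0}"']
\end{tikzcd}
\caption{Both equalities are Lemma~\ref{lem:peel}, and both arrows come from Lemma~\ref{lem:compare}. The rule $D_0$ is defined in \eqref{eq:d0}.}
\label{fig:plan}
\end{figure}

\subsection{A preliminary law of large numbers} \label{sec:stochastic}

By a \emph{shape} we mean a Borel set $A \subset \ball(0,1)$ with $|\partial A| = 0$. For a shape $A$, let
\[
\eta_A(\mu,r) := \sup_{y,R} \left| \frac{\mu(y + rRA)}{\omega r^d} - \frac{|A|}{\omega} f(y) \right|,
\]
where $y$ ranges over $\bbR^d$ and $R$ over the orthogonal matrices. The next statement is of a classical type in density estimation \citep{silverman, einmahl}. We prove it by the usual tiling argument of the theory of random geometric graphs \citep{penrose}.

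\begin{lem} \label{lem:lln}
For every shape $A$, we have $\eta_A(P,r) \le \omega_f(r)$. Almost surely, $\eta_A(P_n,r_n) \to 0$ for every shape $A$ and every admissible sequence $r_n$.
\end{lem}

\begin{proof}
The first claim holds because $|f - f(y)| \le \omega_f(r)$ on $\ball(y,r)$.

For the second, fix $\delta \in (0,1]$ and, for $n \ge 2$, tile $\bbR^d$ by half-open cubes $Q$ of volume $12M \log n/(\delta^2 n)$. Put $\lambda = \delta/(2M) \le 1/2$, $Z = n(P_n(Q) - P(Q))$ and $a = \lambda^2 nP(Q)$, so that $a \le 3\log n$ and $\lambda\delta n|Q| = 6 \log n$. Since $Z$ is a centered binomial variable,
\[
\mathbb{E}\, e^{\pm\lambda Z} \le \exp\big(nP(Q)(e^{\pm\lambda} - 1 \mp \lambda)\big) \le e^a.
\]
Markov's inequality for $\cosh(\lambda Z) - 1$ gives
\[
\mathbb{P}\big(|Z| \ge \delta n|Q|\big) \le \frac{e^a - 1}{\cosh(6\log n) - 1} \le \frac{a e^a}{n^6/4} \le \frac{P(Q)}{n^2}.
\]
This is summable over $Q$ and $n$. By the Borel--Cantelli lemma, almost surely, for each rational $\delta \in (0,1]$ and all large $n$, every cube satisfies $|P_n(Q) - P(Q)| \le \delta|Q|$.

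Work on this event, with $n$ large and $r = r_n$ admissible, and let $E = y + rRA$. The cubes have diameter $\tau r$, where $\tau = \tau_n \to 0$. Those inside $E$ contribute at most $\delta|E|$ to $|P_n(E) - P(E)|$. Any other cube meeting $E$ also meets $\partial E$, so it lies in $(\partial E)^{\tau r}$, and it contributes at most $\max(P_n(Q),P(Q)) \le 2M|Q|$. Hence, for all $y$ and $R$,
\[
\frac{|P_n(E) - P(E)|}{\omega r^d} \le \delta + \frac{2M}{\omega} \big|(\partial A)^\tau\big|.
\]
The last term tends to $0$ because $\partial A$ is a compact null set. As $\delta$ is arbitrarily small, the second claim now follows from the first.
\end{proof}

\section{H-Index} \label{sec:h-index}

The H-index of a node is the largest $h$ for which $h$ of its neighbors have degree $h$ or more. Repeating the operation with the new values in place of the degrees defines its iterates. In normalized form, for $D = D_{\mu,r}$, these are
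\begin{equation} \label{eq:h}
h_0(y) := D(y,\bbR^d), \qquad h_{k+1}(y) := \sup\big\{t \ge 0 : D(y, \{h_k \ge t\}) \ge t\big\}.
\end{equation}
In the notation of \citet{aab}, $h_k$ is $\frac1N \mathrm{H}^k_r(\cdot,\cX_n)$ when $\mu = P_n$, and $\mathrm{H}_r^k f_r$ when $\mu = P$. The limits as $k \to \infty$ are, by definition, $\frac1N\core_r(\cdot,\cX_n)$ and $\core_r(\cdot,f)$.

On super-level sets, \eqref{eq:h} is the familiar procedure of repeatedly deleting the nodes of low degree. This gives the following lemma, versions of which appear in \citet[Thm 1]{lu} and \citet[Lem 3.4]{aab}. The same procedure is used for graphons by \citet{rauh}.

\begin{lem} \label{lem:peel}
The sequence $h_k$ decreases pointwise to $\core[D_{\mu,r}]$. In particular,
\[
\tfrac1N \core_r(\cdot,\cX_n) = \core[D_{P_n,r}] \qquad \text{and} \qquad \core_r(\cdot,f) = \core[D_{P,r}].
\]
\end{lem}

\begin{proof}
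For $t \ge 0$, put $S_{-1} = \bbR^d$ and $S_k = \{h_k \ge t\}$. The map $t \mapsto D(y,\{h_k \ge t\})$ is non-increasing and left-continuous, so \eqref{eq:h} reads
\[
S_k = \{y : D(y,S_{k-1}) \ge t\}, \qquad k \ge 0.
\]
Since the balls in \eqref{eq:degree} are closed, $D(\cdot,S)$ is upper semicontinuous for every Borel set $S$. By induction, the $S_k$ are closed (so the $h_k$ are Borel) and decrease with $k$. Their intersection $S_\infty = \{\lim_k h_k \ge t\}$ is closed, and $D(y,S_\infty) = \lim_k D(y,S_k) \ge t$ for all $y \in S_\infty$. Conversely, a closed set $S$ with $D(\cdot,S) \ge t$ on $S$ lies in every $S_k$, again by induction. Thus $\lim_k h_k(x) \ge t$ if and only if some such $S$ contains $x$.
\end{proof}

\begin{rem}
Following \citet{aab}, the counts in \eqref{eq:h} run over the sample points only and let a sample point be its own neighbor. This convention is harmless. For $D = D_{P_n,r}$, intersecting $S$ with $\{x\} \cup \cX_n$ cannot decrease the infimum in \eqref{eq:maxmin}, and $ND(y,S)$ is then within $1$ of the degree of $y$ in the subgraph induced by $S$. So $\core_r(x,\cX_n)$ is within $1$ of the graph-theoretic coreness of $x$ in $\cG_r(x,\cX_n)$, and the theorem below applies to both.
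\end{rem}

\section{Coreness} \label{sec:core}

Part (i) of the next theorem contains Proposition~3.6 of \citet{aab}, which defines the continuum coreness. Part (ii) contains their Theorem~3.11.

\begin{thm} \label{thm:main}
(i) As $r \to 0$, the function $\core_r(\cdot,f)$ converges uniformly on $\bbR^d$. Its limit is
\begin{equation} \label{eq:c0}
\core_0(x,f) = \sup\big\{t \ge 0 : \text{some closed $S \ni x$ has $f \ge t$ on $S$ and $f \ge 2t$ on $\partial S$}\big\}.
\end{equation}
(ii) Almost surely, for every sequence $r = r_n$ with $r \to 0$ and $nr^d/\log n \to \infty$,
\[
\sup_{x \in \bbR^d} \Big| \frac1N \core_r(x,\cX_n) - \core_0(x,f) \Big| \xrightarrow[n \to \infty]{} 0.
\]
\end{thm}

The right-hand side of \eqref{eq:c0} is $\core[D_0](x)$ for the degree rule
\begin{equation} \label{eq:d0}
D_0(y,S) := \begin{cases} f(y) & \text{if } y \in S \setminus \partial S, \\ f(y)/2 & \text{if } y \in \partial S. \end{cases}
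\end{equation}
It therefore suffices to compare the corenesses of two degree rules.

\subsection{Comparison of degree rules}

Let $\alpha, \ve > 0$. A degree rule $D$ is \emph{$(\alpha,\ve)$-regular} if the following hold for every closed set $S$, every $y \in S$, and every open ball $U$ of radius at least $\alpha$ with $y \in \partial U$:
\begin{align}
D(y,S) &\le f(y) + \ve && \text{always}, \tag{R1} \label{R1} \\
D(y,S) &\ge f(y) - \ve && \text{if } \ball(y,\alpha) \subset S, \tag{R2} \label{R2} \\
D(y,S) &\le f(y)/2 + \ve && \text{if } U \cap S = \emptyset, \tag{R3} \label{R3} \\
D(y,S) &\ge f(y)/2 - \ve && \text{if } U \subset S. \tag{R4} \label{R4}
\end{align}
The rule $D_0$ is regular for all $\alpha$ and $\ve$. Indeed, it lies between $f/2$ and $f$, and $y$ is an interior point of $S$ in \eqref{R2} and a boundary point in \eqref{R3}.

\begin{lem} \label{lem:compare}
If $D$ and $D'$ are $(\alpha,\ve)$-regular, then $\|\core[D] - \core[D']\|_\infty \le 2\ve + \omega_f(2\alpha)$.
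\end{lem}

\begin{proof}
Let $S$ be a closed set containing $x$, and let $T = S^{2\alpha}$, which is another one. Given $y \in T$, choose a point $z \in S$ nearest to $y$, and put $\rho = \|y - z\| \le 2\alpha$.

If $\rho \le \alpha$, then $\ball(y,\alpha) \subset T$, so \eqref{R1} and \eqref{R2} give
\[
D(z,S) \le f(z) + \ve, \qquad D'(y,T) \ge f(y) - \ve.
\]
If $\rho > \alpha$, consider the open balls of radius $\rho$ centered at $y$ and at $z$. The first avoids $S$ and has $z$ on its boundary. The second lies in $T$ and has $y$ on its boundary. So \eqref{R3} and \eqref{R4} give
\[
D(z,S) \le f(z)/2 + \ve, \qquad D'(y,T) \ge f(y)/2 - \ve.
\]
In both cases $D'(y,T) \ge D(z,S) - 2\ve - \omega_f(2\alpha)$, whence
\[
\core[D'](x) \ge \inf_{y \in T} D'(y,T) \ge \inf_{z \in S} D(z,S) - 2\ve - \omega_f(2\alpha).
\]
Take the supremum over $S$, and then exchange $D$ and $D'$.
\end{proof}

\subsection{Continuum limit: $r \to 0$}

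It remains to see that the rules \eqref{eq:degree} become regular. Two shapes are enough for this, the unit ball and one lens.

\begin{lem} \label{lem:regular}
Let $\alpha,\ve > 0$. The rule $D_{P,r}$ is $(\alpha,\ve)$-regular for all small $r$. On the event of Lemma~\ref{lem:lln}, if $r_n$ is admissible, so is $D_{P_n,r_n}$ for all large $n$.
\end{lem}

\begin{proof}
Fix a unit vector $e$. As $\kappa \to \infty$, the open ball with center $\kappa e$ and radius $\kappa$ increases to the half-space $\{v : \langle v,e \rangle > 0\}$. We can therefore fix $\kappa \ge 1$ such that its intersection $L$ with $B = \ball(0,1)$ satisfies $|L|/\omega \ge 1/2 - \ve/(3M)$. Both $B$ and $L$ are shapes. By Lemma~\ref{lem:lln}, the pairs $(\mu,r)$ in the statement eventually satisfy
\[
\kappa r \le \alpha, \qquad \eta_B(\mu,r) \le \ve/3, \qquad \eta_L(\mu,r) \le \ve/3.
\]
Write $D = D_{\mu,r}$. Then $|D(y,\bbR^d) - f(y)| \le \ve/3$, which gives \eqref{R1} and, as $r \le \alpha$, also \eqref{R2}. Next, $U$ contains an open ball of radius $\kappa r$ with $y$ on its boundary. So $U \cap \ball(y,r)$ contains $y + rRL$ for some orthogonal $R$, and
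\[
D(y,U) \ge \frac{|L|}{\omega} f(y) - \frac{\ve}{3} \ge \frac{f(y)}{2} - \frac{2\ve}{3}.
\]
This gives \eqref{R4}. It also gives \eqref{R3}, since $D(y,S) \le D(y,\bbR^d) - D(y,U)$ when $U \cap S = \emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha,\ve > 0$. By Lemmas~\ref{lem:peel} and~\ref{lem:regular}, we may apply Lemma~\ref{lem:compare} with $D' = D_0$ to obtain, for all small $r$,
\[
\|\core_r(\cdot,f) - \core[D_0]\|_\infty \le 2\ve + \omega_f(2\alpha).
\]
Likewise, on the event of Lemma~\ref{lem:lln}, for $r = r_n$ admissible and all large $n$,
\[
\|\tfrac1N\core_r(\cdot,\cX_n) - \core[D_0]\|_\infty \le 2\ve + \omega_f(2\alpha).
\]
The right-hand side can be made arbitrarily small, which proves (i) and (ii).
\end{proof}

\section{Concluding Remarks} \label{sec:discussion}

\subsection{Generalizations}

The null set in Theorem~\ref{thm:main} does not depend on the radii, so these may be chosen from the data, provided they are almost surely admissible. Independence is used only in Lemma~\ref{lem:lln}. Thus $\core[D_{\mu_n,r_n}] \to \core_0(\cdot,f)$ uniformly for any probability measures $\mu_n$ and radii $r_n \to 0$ such that $\eta_A(\mu_n,r_n) \to 0$ for every shape $A$. The argument is specific to vanishing radii, and does not address the fixed-radius limit theorems of \citet{aab}.

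\subsection{Closed and smooth sets}

\citet[Lem 3.9]{aab} write \eqref{eq:c0} with smoothly bounded open sets in place of closed sets. This is not needed above, but the two formulas are easily matched. If an open set $O$ satisfies the two constraints at level $t$, so does its closure, because $f$ is continuous and $\partial \overline{O} \subset \partial O$. Conversely, suppose that a closed set $S$ satisfies them. Take a smooth function $\psi$ equal to $1$ on $S$ and to $0$ outside $S^\alpha$ and, as they do, use Sard's theorem to find a regular value $c \in (0,1)$. Then $O = \{\psi > c\}$ has a smooth boundary, $S \subset O \subset S^\alpha$, and $\partial O \subset S^\alpha \setminus S \subset (\partial S)^\alpha$. So $O$ satisfies the constraints at level $t - \omega_f(\alpha)$, and we let $\alpha \to 0$.

\begin{thebibliography}{99}

\bibitem[Aamari et~al.(2021)Aamari, Arias-Castro, and Berenfeld]{aab}
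Aamari, E., E.~Arias-Castro, and C.~Berenfeld (2021).
The coreness and H-index of random geometric graphs.
arXiv:2105.03122.

\bibitem[Barles and Souganidis(1998)]{barles}
Barles, G. and P.~E. Souganidis (1998).
A new approach to front propagation problems: theory and applications.
\emph{Archive for Rational Mechanics and Analysis} 141, 237--296.

\bibitem[Einmahl and Mason(2005)]{einmahl}
Einmahl, U. and D.~M. Mason (2005).
Uniform in bandwidth consistency of kernel-type function estimators.
\emph{The Annals of Statistics} 33(3), 1380--1403.

\bibitem[Falgas-Ravry and Sarkar(2021)]{falgas}
Falgas-Ravry, V. and A.~Sarkar (2021).
Bootstrap percolation in random geometric graphs.
arXiv:2110.12166.

\bibitem[Hirsch(2005)]{hirsch}
Hirsch, J.~E. (2005).
An index to quantify an individual's scientific research output.
\emph{Proceedings of the National Academy of Sciences} 102(46), 16569--16572.

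\bibitem[L\"u et~al.(2016)L\"u, Zhou, Zhang, and Stanley]{lu}
L\"u, L., T.~Zhou, Q.-M. Zhang, and H.~E. Stanley (2016).
The H-index of a network node and its relation to degree and coreness.
\emph{Nature Communications} 7, 10168.

\bibitem[Penrose(2003)]{penrose}
Penrose, M. (2003).
\emph{Random Geometric Graphs}.
Oxford University Press.

\bibitem[Rauh(2018)]{rauh}
Rauh, J. (2018).
Cores, shell indices and the degeneracy of a graph limit.
arXiv:1805.03736.

\bibitem[Seidman(1983)]{seidman}
Seidman, S.~B. (1983).
Network structure and minimum degree.
\emph{Social Networks} 5(3), 269--287.

\bibitem[Silverman(1978)]{silverman}
Silverman, B.~W. (1978).
Weak and strong uniform consistency of the kernel estimate of a density and its derivatives.
\emph{The Annals of Statistics} 6(1), 177--184.

\end{thebibliography}

\end{document}
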